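\documentclass[aps,pre,onecolumn,amsfonts,amsmath,amssymb,nofootinbib]{revtex4-1}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title{Quantum walk with a general coin: Exact cumulative distribution and sharp convergence rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a closed-form expression for the cumulative distribution of the discrete-time quantum walk on a line. It holds at every time, for any coin and any initial coin state, and involves only the square of one Zernike polynomial. The formula shows that the distance traveled by the walker is stochastically monotone in the coin angle $\theta$. Together with a sharp envelope inequality, which we also prove, it shows that after $t$ steps the distribution function never differs from its stationary limit by more than $3(t\sin^2\theta\cos\theta)^{-1/3}$. We then find the leading behavior, constants included, of the Kolmogorov, L\'evy and Wasserstein distances to that limit. The L\'evy distance decays as $(\ln t/t)^{2/3}$, which closes a gap left open by Hinrichs and Mittenb\"uhler. The Wasserstein distance behaves as $2\ln t/(3\pi^2t)$ for every nontrivial coin and every initial coin state.
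\end{abstract}
\maketitle

\section{Introduction}

In a quantum walk on a line~\cite{ADZ93,ABNVW01}, a two-level system, the coin, is rotated at each time step and then determines how a particle moves. Interference between paths makes the particle spread ballistically. Its probability mass function (PMF) oscillates rapidly, both with the position and with the parameters of the coin.

The {\it local\/} description of this process is well developed. The amplitude at a given site can be written through Jacobi polynomials~\cite{ABNVW01,NK02,NK05,CIR03} or Chebyshev polynomials~\cite{FWSN07}. Montero~\cite{MM15}, whose paper is our starting point, expressed it for a general coin as a finite trigonometric sum. From that solution he obtained approximate envelopes of the PMF and an approximate reflection symmetry. Rigorous asymptotic formulas for the amplitudes were proved in Refs.~\cite{ST12,SU22}, and for a fixed coin they now cover the whole space-time plane~\cite{KDSU26}.

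Less is known about the {\it cumulative\/} distribution, although this is the quantity that converges to the stationary law of Konno~\cite{NK02,NK05,GJS04}. To obtain it from the local formulas one must add a number of oscillating terms that grows with the time $t$. The strongest results we know of are those of Hinrichs and Mittenb\"uhler~\cite{HM25}. They proved that the Kolmogorov distance to the stationary law lies between $C_1t^{-1/3}$ and $C_2t^{-1/3}$, with unspecified constants that depend on the coin. For the L\'evy distance they obtained an upper bound of order $t^{-1/3}$ and a lower bound of order $t^{-2/3-\epsilon}$, for any $\epsilon>0$, and they left the true rate open.

Here we show that the sum over sites can be carried out exactly. The key is to differentiate the PMF with respect to the coin angle, because the result telescopes. The idea is suggested by the classical identity $\frac{d}{dx}\big[J_n^2+2\sum_{k>n}J_k^2\big]=2nJ_n^2/x$ for Bessel functions~\cite[Sec.~10.22]{DLMF}, which plays the same role for the continuous-time walk. We thus extend the closed-form solution of Ref.~\cite{MM15} from single sites to arbitrary intervals. As a consequence we obtain error bounds with numerical constants, valid for all coins and times, and the exact asymptotic size of three standard distances to the stationary law.

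Section~\ref{Sec_Process} fixes the notation, and Sec.~\ref{Sec_Exact} states the exact formula. Section~\ref{Sec_Properties} treats three properties that hold at every time: monotonicity in the coin angle, an envelope inequality, and the exact defect of the approximate symmetry. Section~\ref{Sec_Asymptotic} deals with the approach to the stationary law, and Sec.~\ref{Sec_Conclusion} summarizes the results. The proofs are in the appendices.

\section{The process}
\label{Sec_Process}

We use the conventions of Ref.~\cite{MM15} and write $c\equiv\cos\theta$, $s\equiv\sin\theta$. The two components of the wave function evolve according to
\begin{align}
\psi_0(n,t)&=c\,\psi_0(n,t-1)+e^{-i\varphi}s\,\psi_1(n,t-1),\label{Rec_0}\\
\psi_1(n,t)&=e^{i\varphi}s\,\psi_0(n-1,t-1)-c\,\psi_1(n-1,t-1),\label{Rec_1}
\end{align}
from $\psi_0(n,0)=\cos\eta\,\delta_{n,0}$ and $\psi_1(n,0)=\sin\eta\,\delta_{n,0}$. As far as position probabilities are concerned, these parameters cover every unitary coin and every pure initial coin state~\cite{TFMK03,MM15}. We leave aside the two trivial coins and take $0<\theta<\frac\pi2$, with $t\geq1$.

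It is convenient to use the bidirectional coordinate $x=2n-t$. We denote the measured value of $x$ by $X_t$, so that
\begin{equation}
\PP(X_t=2n-t)=|\psi_0(n,t)|^2+|\psi_1(n,t)|^2 .
\end{equation}
The {\it sites\/} $x$ have the parity of $t$. The integers $m$ of the opposite parity separate consecutive sites, and we call them {\it cuts\/}.

The initial state will enter only through
\begin{equation}
a\equiv-c\cos2\eta-s\sin2\eta\cos\varphi,\qquad
b\equiv s\cos2\eta-c\sin2\eta\cos\varphi,
\label{ab_def}
\end{equation}
which satisfy $a^2+b^2\leq1$. All our results also hold for a mixed coin state, with $a$ and $b$ replaced by their averages.

\section{Exact solution}
\label{Sec_Exact}

Let $U_{t-1}$ be the Chebyshev polynomial of the second kind, and define $R_m=R_m(\theta)$ by
\begin{equation}
U_{t-1}(c\cos k)=\sum_m R_m(\theta)\,e^{ikm}.
\label{R_def}
\end{equation}
The dependence on $t$ is left implicit. One has $R_{-m}=R_m$, and $R_m$ vanishes unless $m$ is a cut with $|m|\leq t-1$. For such a cut, the power series of $U_{t-1}$ gives
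\begin{equation}
R_m=\sum_{j=0}^{(t-1-|m|)/2}q_j\,c^{\,t-1-2j},\qquad
q_j\equiv\frac{(-1)^j\,(t-1-j)!}{j!\,\big(\frac{t-1+m}{2}-j\big)!\,\big(\frac{t-1-m}{2}-j\big)!}.
\label{R_explicit}
\end{equation}
This is the Zernike radial polynomial of degree $t-1$ and order $|m|$, evaluated at $c$.\footnote{The representation~\eqref{R_def} of Zernike polynomials is known in optics~\cite{JD07}. In terms of the function $\Lambda$ of Ref.~\cite{MM15}, one has $R_m=(-1)^{n-1}\Lambda(n,t+1)$ for $m=2n-t-1$. The event $X_t>m$ then means that the unidirectional walker is at site $n$ or beyond.}

Our main result is the following. {\it For every $t\geq1$ and every cut $m$ with $0\leq m\leq t-1$,}
\begin{equation}
\PP(\pm X_t>m)=I_0\pm\frac{a}{c}\,I_1\pm\frac{b\,s}{2}\,R_m^2(\theta),
\label{Main}
\end{equation}
{\it where}
\begin{align}
I_0&\equiv m\int_\theta^{\pi/2}R_m^2(\theta')\tan\theta'\,d\theta'
=\frac m2\sum_{j,l}q_jq_l\,\frac{c^{\,2(t-1-j-l)}}{t-1-j-l},\label{I0}\\
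I_1&\equiv t\int_\theta^{\pi/2}R_m^2(\theta')\sin\theta'\cos\theta'\,d\theta'
=\frac t2\sum_{j,l}q_jq_l\,\frac{c^{\,2(t-j-l)}}{t-j-l},\label{I1}
\end{align}
{\it except that $I_0\equiv\frac12$ when $m=0$.} The proof is in Appendix~\ref{App_Exact}.

No sum over positions remains in Eq.~\eqref{Main}. The probability of a half-line is determined by the single polynomial attached to its end point. The probability of any interval, and in particular the PMF, follows by subtraction.

As an example, take $t=4$ and $m=1$. Then $R_1=3c^3-2c$, and
\begin{equation*}
\PP(X_4\neq0)=2I_0=3c^6-6c^4+4c^2 .
\end{equation*}
For the Hadamard coin, $c^2=\frac12$, this gives the familiar return probability $\PP(X_4=0)=\frac18$.

\section{General properties}
\label{Sec_Properties}

\subsection{Monotonicity}

Adding the two versions of Eq.~\eqref{Main} gives $\PP(|X_t|>m)=2I_0$. This contains the known fact that the law of $|X_t|$ does not depend on the initial coin state~\cite{NK02}. It also gives
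\begin{equation}
\frac{\partial}{\partial\theta}\,\PP(|X_t|>m)=-2m\tan\theta\,R_m^2(\theta)\leq0 .
\label{Monotone}
\end{equation}
Therefore {\it $|X_t|$ is stochastically decreasing in $\theta$ at every finite time\/}, even though the probabilities of individual sites oscillate with $\theta$. The expectation of any nondecreasing function of $|X_t|$ is a nonincreasing function of $\theta$. The case $m=1$ shows that the return probability $\PP(X_t=0)$ is strictly increasing in $\theta$ for every even $t$.

\subsection{Envelope}

For $0\leq v<c$ we write
\begin{equation}
r\equiv\sqrt{c^2-v^2}.
\end{equation}
The method of stationary phase predicts that, at $v=m/t$, the function $R_m^2$ oscillates between $0$ and $2/(\pi tsr)$. Envelopes obtained in this way need not be true bounds, as Ref.~\cite{MM15} points out for those of the PMF. For $R_m$, however, we prove in Appendix~\ref{App_Bounds} that
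\begin{equation}
R_m^2(\theta)<\frac{2}{\pi\,t\,s\,r}
\label{Envelope}
\end{equation}
for all $t$, all $\theta$, and all cuts with $0\leq v=m/t<c$. The constant $2/\pi$ cannot be lowered.

For $m=0$, Eq.~\eqref{Envelope} is the sharpened Bernstein inequality for Legendre polynomials, due to Antonov and Kholshevnikov; see Ref.~\cite{LL83}. Krasikov~\cite{IK08} proved a related inequality for ultraspherical polynomials, with a constant slightly above $2/\pi$. Bounds for general Jacobi polynomials, with non-sharp constants and without the factor $r$, are given in Refs.~\cite{HS14,BL26}.

\subsection{Symmetry}

Reflecting the walk amounts to replacing $(a,b)$ by $(-a,-b)$, so the distribution is symmetric when $a=b=0$. The approximate symmetry found in Ref.~\cite{MM15} corresponds to the weaker condition $a=0$. In that case Eq.~\eqref{Main} gives the defect exactly:
\begin{equation}
\PP(X_t>m)-\PP(X_t<-m)=b\,s\,R_m^2(\theta).
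\label{Defect}
\end{equation}
The defect never changes sign. If $b>0$, for instance, $X_t$ stochastically dominates $-X_t$ at all times. By Eq.~\eqref{Envelope}, the modulus of the defect is at most $2|b|/(\pi tr)$ whenever $m<ct$.

\section{Asymptotic evolution}
\label{Sec_Asymptotic}

As $t\to\infty$, the law of $X_t/t$ converges to the one with density~\cite{NK02,NK05,GJS04,MM15}
\begin{equation}
f(v)=\frac{s\,(1+av/c)}{\pi(1-v^2)\sqrt{c^2-v^2}},\qquad|v|<c .
\end{equation}
We compare the two tails
\begin{equation}
G_t(v)\equiv\PP(X_t/t>v),\qquad G(v)\equiv\int_v^\infty f(v')\,dv' .
\end{equation}
By reflection, and because $G$ is continuous, it is enough to study $v\geq0$. Differentiation shows that for $0\leq v<c$
\begin{equation}
G=K_0+\frac ac\,K_1,\qquad
K_0\equiv\frac12-\frac1\pi\arctan\frac{vs}{r},\qquad
K_1\equiv\frac12-\frac1\pi\arctan\frac{s}{r}.
\label{K_def}
\end{equation}
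This has the same structure as Eq.~\eqref{Main}, so the problem reduces to comparing $I_j$ with $K_j$.

\subsection{Bounds}

The comparison involves a phase and a small parameter,
\begin{equation}
\zeta\equiv t\left(\arctan\frac sr-v\arctan\frac{vs}{r}\right),\qquad
h\equiv\frac{c^2(1-v^2)}{t\,s\,r^3}.
\label{zeta_h}
\end{equation}
In Appendix~\ref{App_Bounds} we prove that, at every cut with $0\leq v=m/t<c$,
\begin{equation}
|G_t(v)-G(v)|\leq\frac{2c\,(1+h)}{t\,r^2}.
\label{Local}
\end{equation}
We also identify the first correction to the stationary law at these points:
\begin{equation}
G_t(v)-G(v)=\frac{v+ac}{2\pi t\,r^2}\cos2\zeta+\frac{b}{2\pi t\,r}\,(1+\sin2\zeta)+O\!\left(\frac{c\,h}{t\,r^2}\right).
\label{Correction}
\end{equation}
The constant in the remainder is absolute.

Equation~\eqref{Local} leads to an inequality of Berry--Esseen type. {\it For every $t$, every $\theta$ and every initial coin state,}
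\begin{equation}
\sup_{v}|G_t(v)-G(v)|\leq\frac{3}{(t\sin^2\theta\cos\theta)^{1/3}} .
\label{Uniform}
\end{equation}
The bound can therefore be used when the coin depends on the total duration of the walk and approaches a trivial one. Equation~\eqref{Kolmogorov} below shows that its dependence on both $t$ and $\theta$ is optimal. We have not tried to optimize the numerical factor.

\subsection{Fronts}

From now on the coin is fixed. The front at $x=ct$ has width
\begin{equation}
\ell\equiv\left(\tfrac12\,t\,s^2c\right)^{1/3}.
\end{equation}
In Appendix~\ref{App_Asymptotic} we deduce from Eq.~\eqref{Main} that, uniformly for $|z|\leq\ln t$,
\begin{equation}
G_t\!\left(c+\frac{\ell z}{t}\right)=\frac{1+a}{\ell}\,\mathcal A(z)+O(t^{-2/3}),\qquad
\mathcal A(z)\equiv\int_z^\infty\Ai^2(z')\,dz' ,
\label{Front}
\end{equation}
where $\Ai$ is the Airy function. For $z\geq\ln t$ the tail is smaller than any power of $1/t$.

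The Airy behavior of the PMF is well known~\cite{CIR03,ST12,KDSU26,CJ26}, and the profile $\mathcal A$ also describes fronts in free-fermion chains~\cite{ER13}. What we need from Eq.~\eqref{Front} is the size of the remainder.

\subsection{Distance to the stationary density}

The Kolmogorov, L\'evy and Wasserstein distances between the two laws are
\begin{align*}
d_{\rm K}&\equiv\sup_v|G_t(v)-G(v)|,\\
d_{\rm L}&\equiv\inf\{\lambda>0:\ G(v+\lambda)-\lambda\leq G_t(v)\leq G(v-\lambda)+\lambda\ \text{ for all }v\},\\
d_{\rm W}&\equiv\int_{-\infty}^\infty|G_t(v)-G(v)|\,dv .
\end{align*}
We prove in Appendix~\ref{App_Asymptotic} that
\begin{align}
\lim_{t\to\infty}t^{1/3}\,d_{\rm K}&=(1+|a|)\left(\frac{2}{\sin^2\theta\cos\theta}\right)^{1/3}\mathcal C,\label{Kolmogorov}\\
\lim_{t\to\infty}\left(\frac{t}{\ln t}\right)^{2/3}d_{\rm L}&=\left(\frac{\sin^2\theta\cos\theta}{32}\right)^{1/3},\label{Levy}\\
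\lim_{t\to\infty}\frac{t}{\ln t}\,d_{\rm W}&=\frac{2}{3\pi^2},\label{Wasserstein}
\end{align}
where $\mathcal C$ is the universal constant
\begin{equation}
\mathcal C\equiv\sup_z\left|\mathcal A(z)-\frac1\pi\sqrt{\max(-z,0)}\right|\geq\Ai'(0)^2>0 .
\end{equation}

Equation~\eqref{Kolmogorov} turns the two-sided estimate of Ref.~\cite{HM25} into a limit. Equation~\eqref{Levy} answers the question left open there, and shows that the upper bound $t^{-1/3}$ is far from the true rate.\footnote{Reference~\cite{HM25} also allows finite mixtures of initial states localized at different sites. Equation~\eqref{Levy} holds for these as well; see Appendix~\ref{App_Asymptotic}.} The L\'evy distance is set by the probability that leaks beyond the fronts, to distances of order $t^{1/3}(\ln t)^{2/3}$. The same scale, with another constant, appears in the logarithm law of Chen and Jiang~\cite{CJ26} for independent position measurements.

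The limit in Eq.~\eqref{Wasserstein} contains no parameter at all. The logarithm comes from the first term of Eq.~\eqref{Correction}, whose amplitude near the right front is $(1+a)/[4\pi t(c-v)]$. The left front has $1-a$ in place of $1+a$, and the bias cancels in the sum.

\section{Conclusion}
\label{Sec_Conclusion}

The cumulative distribution of the quantum walk with a general coin has a closed form, Eq.~\eqref{Main}, in which the sum over positions is replaced by an integral over the coin angle. The integrand is a square, and this gives exact order relations that are hidden by the oscillations of the PMF.

The polynomial that is squared obeys a second-order differential equation in the coin angle. Comparison with the Bessel equation gives a sharp envelope and explicit bounds on the distance to the stationary law, for all coins and times. It also gives, with the analysis of the fronts, the leading term of that distance in three metrics.

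The derivation uses the special form of the two-state walk. We make no claim about larger coin spaces, to which the $O(t^{-1/3})$ bound of Ref.~\cite{HM25} on the L\'evy distance also applies.

\appendix

\section{Exact solution}
\label{App_Exact}

Here we prove Eq.~\eqref{Main}. We first write the PMF as a quadratic form in two real quantities, and then sum its three parts separately.

For $x=2n-t$, set $\phi_+(x,t)\equiv(-1)^ne^{-i\varphi}\psi_1(n,t)$ and $\phi_-(x,t)\equiv(-1)^n\psi_0(n,t)$. By Eqs.~\eqref{Rec_0} and~\eqref{Rec_1}, each step multiplies the vector $\sum_x(\phi_+,\phi_-)^{\sf T}e^{ikx}$ by
\begin{equation*}
\mathsf M=\begin{pmatrix}c\,e^{ik}&-s\,e^{ik}\\ s\,e^{-ik}&c\,e^{-ik}\end{pmatrix}.
\end{equation*}
This matrix has determinant $1$ and trace $2c\cos k$. The Cayley--Hamilton theorem gives the usual Chebyshev representation, cf. Ref.~\cite{FWSN07},
\begin{equation}
\mathsf M^t=T_t(c\cos k)+U_{t-1}(c\cos k)\,(\mathsf M-c\cos k),
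\label{Power}
\end{equation}
where $T_t$ is the polynomial of the first kind. At each site define $w$, $y$ and $\varepsilon$ by
\begin{equation*}
T_t(c\cos k)=\sum_xw_x\,e^{ikx},\qquad y_x\equiv\frac s2\,(R_{x-1}+R_{x+1}),\qquad\varepsilon\equiv\frac{x}{ct}.
\end{equation*}
We omit the index $x$ when no confusion can arise. Differentiating $T_t(c\cos k)$ with respect to $k$ and to $\theta$, and using $T_t'=tU_{t-1}$, we find $R_{x-1}-R_{x+1}=2\varepsilon w$ and $\partial_\theta w=-ty$. Thus
\begin{equation}
R_{x\mp1}=\frac ys\pm\varepsilon w,\qquad
R_{x-1}^2-R_{x+1}^2=\frac{4\varepsilon wy}{s}.
\label{Contiguous}
\end{equation}
Equation~\eqref{Power} now reads, in position space,
\begin{equation*}
\begin{pmatrix}\phi_+(x,t)\\ \phi_-(x,t)\end{pmatrix}
=\begin{pmatrix}(1+c\varepsilon)w&-(y+s\varepsilon w)\\ y-s\varepsilon w&(1-c\varepsilon)w\end{pmatrix}
\begin{pmatrix}e^{-i\varphi}\sin\eta\\ \cos\eta\end{pmatrix}.
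\end{equation*}
The squared norm of this vector is
\begin{equation*}
S-2\varepsilon w\big[(cw-sy)\cos2\eta+(sw+cy)\sin2\eta\cos\varphi\big],\qquad S\equiv(1+\varepsilon^2)w^2+y^2 .
\end{equation*}
In terms of the parameters~\eqref{ab_def},
\begin{equation}
\PP(X_t=x)=S+2a\,\varepsilon w^2+2b\,\varepsilon wy .
\label{PMF}
\end{equation}
The first term is even in $x$ and the other two are odd. It therefore suffices to sum each term over the sites $x>m$.

We need two differential equations. Any smooth function $F$, evaluated at $c\cos k$, satisfies
\begin{equation*}
(1-c^2\cos^2k)\,F''=\left(s^2\partial_c^2+c^{-1}\partial_c+c^{-2}\partial_k^2\right)F,\qquad c\cos k\,F'=c\,\partial_cF .
\end{equation*}
Insert this into the Chebyshev equations $(1-\xi^2)T_t''-\xi T_t'+t^2T_t=0$ and $(1-\xi^2)U_{t-1}''-3\xi U_{t-1}'+(t^2-1)U_{t-1}=0$, with $\xi=c\cos k$. Taking Fourier coefficients and passing from $c$ to $\theta$, we obtain
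\begin{gather}
\partial_\theta y=\frac{y}{sc}+t(1-\varepsilon^2)\,w,\label{ODE_y}\\
\frac{1}{sc}\,\partial_\theta\big(sc\,\partial_\theta R_m\big)+\left(t^2-1-\frac{m^2}{c^2}\right)R_m=0 .\label{ODE_R}
\end{gather}

The last term of Eq.~\eqref{PMF} telescopes directly. By Eq.~\eqref{Contiguous},
\begin{equation}
\sum_{x>m}2\varepsilon wy=\frac s2\,R_m^2 .
\label{Sum_b}
\end{equation}

For the middle term, note that $c\varepsilon=x/t$ does not depend on $\theta$. Hence
\begin{equation*}
\partial_\theta\big(2c\varepsilon w^2\big)=-4tc\,\varepsilon wy=tsc\,\big(R_{x+1}^2-R_{x-1}^2\big).
\end{equation*}
The sum of the right-hand side over $x>m$ is $-tscR_m^2$. At $\theta=\frac\pi2$ one has $w_x=0$ for all $x\neq0$. Integration from that point gives
\begin{equation}
\sum_{x>m}2\varepsilon w^2=\frac{I_1}{c}.
\label{Sum_a}
\end{equation}

For the first term we use $\partial_\theta\varepsilon=\varepsilon s/c$, $\partial_\theta w=-ty$ and Eq.~\eqref{ODE_y}:
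\begin{equation}
\partial_\theta S=\frac{2s}{c}\,\varepsilon^2w^2+\frac{2y^2}{sc}-4t\varepsilon^2wy
=\frac sc\left[(x+1)R_{x+1}^2-(x-1)R_{x-1}^2\right].
\label{Telescope}
\end{equation}
The second equality follows from Eq.~\eqref{Contiguous}. The sum over $x>m$ is $-m\tan\theta\,R_m^2$. Now $S=w^2+\frac14(R_{x-1}-R_{x+1})^2+y^2$ is a polynomial in $c$, and it vanishes at $c=0$ if $x\geq2$. For $m\geq1$ we conclude that
\begin{equation}
\sum_{x>m}S=I_0 .
\label{Sum_S}
\end{equation}
If $m=0$, then $t$ is odd and $x=0$ is not a site. The sum is then $\frac12$, because $S$ is even and has total mass $1$. Equations~\eqref{PMF}, \eqref{Sum_b}, \eqref{Sum_a} and~\eqref{Sum_S} prove Eq.~\eqref{Main}.

We will also need the values at $\theta=0$. There $y=0$, $w_{\pm t}=\frac12$, and all other $w_x$ vanish. Moreover $U_{t-1}(\cos k)=\sin tk/\sin k$. Therefore
\begin{equation}
I_0=I_1=\tfrac12,\qquad R_m=1\qquad(\theta=0).
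\label{At_zero}
\end{equation}

\section{Bounds}
\label{App_Bounds}

Here we prove Eq.~\eqref{Envelope} and Eqs.~\eqref{Local} to~\eqref{Uniform}. The tools are classical: the Liouville transformation~\cite{FO74} and Sonin's monotonicity argument~\cite[Sec.~7.31]{GS75}. In the first three subsections $t$ and $v=m/t$ are fixed, and $\theta$ varies in $(0,\arccos v)$.

\subsection{Normal form}

Define
\begin{equation*}
\tau\equiv\frac sr,\qquad N\equiv t(1-v^2),\qquad A\equiv1+v^2,\qquad D\equiv(1+\tau^2)(1+v^2\tau^2)=\frac{c^2(1-v^2)^2}{r^4}.
\end{equation*}
The variable $\tau$ increases from $0$ to $\infty$, with $d\tau/d\theta=c(1-v^2)/r^3$. The quantities in Eq.~\eqref{zeta_h} satisfy
\begin{equation}
\frac{d\zeta}{d\theta}=\frac{tr}{c},\qquad\zeta=NZ,\qquad Z\equiv\int_0^\tau\frac{d\tau'}{D(\tau')},\qquad h=\frac{D}{N\tau}\geq\frac1\zeta .
\label{zeta_tau}
\end{equation}

By Eq.~\eqref{ODE_R}, the function $\sqrt{sc}\,R_m$ is annihilated by $\partial_\theta^2+t^2Q+1/(4s^2c^2)$, where $Q\equiv r^2/c^2$. After the Liouville transformation, $Y\equiv\sqrt{tsr}\,R_m$ obeys $d^2Y/d\zeta^2+(1+\Psi)Y=0$, with
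\begin{equation*}
t^2\Psi=\frac{1}{4s^2c^2Q}+\frac{5(\partial_\theta Q)^2}{16Q^3}-\frac{\partial_\theta^2Q}{4Q^2}
=\frac{1}{4s^2r^2}+\frac{5v^4s^2}{4r^6}+\frac{v^2(1+2s^2)}{2r^4}.
\end{equation*}
Substituting $s=\tau r$ and $r^2=(1-v^2)/(1+\tau^2)$, we get
\begin{equation}
4N^2\Psi=\frac1{\tau^2}+2A+(1+8v^2+v^4)\tau^2+6v^2A\tau^4+5v^4\tau^6=\frac{D^2}{\tau^2}+4v^2\tau^2D .
\label{Psi}
\end{equation}
We compare $Y$ with $\sqrt\zeta\,J_0(\zeta)$, which solves the same equation with $\Psi$ replaced by $1/(4\zeta^2)$. The difference $\delta\equiv\Psi-1/(4\zeta^2)$ has the following properties:
\begin{equation}
\delta>0,\qquad\frac{d\delta}{d\zeta}>0,\qquad\int_0^\zeta\delta\,d\zeta'\leq\frac h2 .
\label{delta}
\end{equation}

To prove them, put $B\equiv1+v^2+v^4$. Multiplying out shows that $1/D\leq1-A\tau^2+B\tau^4$, and so
\begin{equation*}
\frac Z\tau\leq1-\frac{A\tau^2}{3}+\frac{B\tau^4}{5}\leq\exp\left(-\frac{A\tau^2}{3}+\frac{B\tau^4}{5}\right).
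\end{equation*}
Since $D\leq e^{A\tau^2}$, it follows that $\tau^3/(Z^3D)\geq1-\frac35B\tau^4$. Then Eq.~\eqref{Psi} gives
\begin{equation*}
4N^2\frac{d\delta}{d\tau}\geq-\frac2{\tau^3}+2(1+8v^2+v^4)\tau+\frac{2}{Z^3D}
\geq2\tau\left(1+8v^2+v^4-\tfrac35B\right)>0 .
\end{equation*}
As $\tau\to0$ one has $Z^{-2}=\tau^{-2}+\frac23A+O(\tau^2)$, so $4N^2\delta\to\frac43A>0$. This proves the first two properties. The last form in Eq.~\eqref{Psi} allows an exact integration:
\begin{equation*}
4N\int_0^\zeta\delta\,d\zeta'=\frac1Z-\frac1\tau+A\tau+\frac53v^2\tau^3 .
\end{equation*}
Jensen's inequality gives $\tau/Z\leq1+\frac13A\tau^2+\frac15v^2\tau^4$. The right-hand side is therefore at most $\frac43A\tau+\frac{28}{15}v^2\tau^3\leq2D/\tau$, which is the third property.

\subsection{Envelope}

Write the Hankel function of order zero in polar form,
\begin{equation*}
H_0^{(1)}(\zeta)=\sqrt{\frac{2}{\pi\zeta}}\;M(\zeta)\,e^{i\beta(\zeta)} .
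\end{equation*}
We use the following standard facts; see Ref.~\cite[Sec.~13.74]{GW44} and Ref.~\cite[Sec.~10.18]{DLMF}. The modulus $M$ increases strictly from $0$ to $1$ on $(0,\infty)$, and $M''+[1+1/(4\zeta^2)]M=M^{-3}$. The phase satisfies $\beta'=M^{-2}$, $\beta(0^+)=-\frac\pi2$, and $\beta-\zeta\to-\frac\pi4$ at infinity. In particular,
\begin{equation}
\int_0^\infty(1-M^2)\,d\zeta\leq\int_0^\infty(M^{-2}-1)\,d\zeta=\frac\pi4 .
\label{M_int}
\end{equation}

Let $u\equiv Y/M$, and denote $d/d\beta$ by a dot. Then $\dot u=MY'-M'Y$ and
\begin{equation*}
\ddot u+(1+\Delta)u=0,\qquad\Delta\equiv M^4\delta .
\end{equation*}
By Eq.~\eqref{delta}, $\Delta$ increases from the value $0$. The comparison function $\sqrt\zeta J_0$ corresponds to $u_0\equiv\sqrt{2/\pi}\,\cos\beta$.

Since $R_m(0)=1$, the ratio $Y/\sqrt\zeta$ is an even analytic function of $\zeta$ near the origin, where it equals $1$. Hence $Y-\sqrt\zeta J_0=O(\zeta^{5/2})$, with derivative $O(\zeta^{3/2})$. Near the origin $M$ is of order $\zeta^{1/2}|\ln\zeta|$ and $M'$ is of order $\zeta^{-1/2}|\ln\zeta|$. So $u-u_0$ and $\dot u-\dot u_0$ tend to zero there.

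Consider $H\equiv\dot u^2+(1+\Delta)u^2$, whose initial value is $2/\pi$. Its derivative is $\dot\Delta u^2\geq0$. The derivative of $H/(1+\Delta)$ is $-\dot\Delta\dot u^2/(1+\Delta)^2\leq0$. Therefore
\begin{equation}
\frac2\pi\leq H\leq\frac2\pi(1+\Delta),\qquad u^2\leq\frac2\pi .
\label{Sonin}
\end{equation}
It follows that $Y^2=M^2u^2<2/\pi$, which is Eq.~\eqref{Envelope}.

Next, the derivative of $(u-i\dot u)e^{-i\beta}$ is $i\Delta ue^{-i\beta}$, and $\int\Delta\,d\beta=\int M^2\delta\,d\zeta\leq h/2$. On the whole interval $(0,\zeta]$ we thus have
\begin{equation}
\sqrt{(u-u_0)^2+(\dot u-\dot u_0)^2}\leq\frac{h}{\sqrt{2\pi}},
\label{Close}
\end{equation}
with $h$ evaluated at the end point. In particular $Y^2=\zeta J_0^2(\zeta)+O(h)$. Let $t\to\infty$, with $\theta$ ranging over a fixed interval on which $s$ and $r$ stay away from zero. Then $h\to0$ while $\zeta$ sweeps an arbitrarily long interval. Hence the constant in Eq.~\eqref{Envelope} is optimal.

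\subsection{Local error}

Equations~\eqref{I0}, \eqref{I1} and~\eqref{At_zero} can be written as $\frac12-I_0=\int Y^2\,d\arctan v\tau$ and $\frac12-I_1=\int Y^2\,d\arctan\tau$, with the integrals starting at $\tau=0$. Replacing $Y^2$ by $1/\pi$ gives $\frac12-K_0$ and $\frac12-K_1$. Thus
\begin{equation}
I_j-K_j=-\int_0^\zeta\omega_j\left(Y^2-\frac1\pi\right)d\zeta',\qquad
\omega_0\equiv\frac{v(1+\tau^2)}{N}=\frac{v}{tr^2},\qquad
\omega_1\equiv\frac{1+v^2\tau^2}{N}=\frac{c^2}{tr^2}.
\label{Difference}
\end{equation}

Let $\omega$ be any smooth, nonnegative and nondecreasing weight. Outside integrals, $\omega$ and $h$ denote values at the upper limit. The equation for $u$ gives
\begin{equation*}
u^2=\frac1\pi+E-\frac12\frac{d(u\dot u)}{d\beta},\qquad E\equiv\frac H2-\frac1\pi-\Delta u^2,
\end{equation*}
and $|E|\leq2\Delta/\pi$ by Eq.~\eqref{Sonin}. Since $Y^2=M^2u^2$ and $d\zeta=M^2d\beta$,
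\begin{equation}
\int_0^\zeta\omega Y^2\,d\zeta'=\int_0^\zeta\omega M^2\left(\frac1\pi+E\right)d\zeta'-\frac12\int\omega M^4\,d(u\dot u).
\label{Weighted}
\end{equation}
The same identity holds for $\zeta J_0^2$, with $E=0$ and $u_0$ in place of $u$. The factor $\omega M^4$ increases from zero, so integration by parts gives $|\frac12\int\omega M^4dg|\leq\omega\sup|g|$ for any bounded smooth $g$.

We apply this twice. First, $|u_0\dot u_0|\leq1/\pi$. Second, $|u\dot u-u_0\dot u_0|\leq\sqrt2\,h/\pi$, by Eqs.~\eqref{Sonin} and~\eqref{Close}. Using also Eqs.~\eqref{delta} and~\eqref{M_int}, we obtain
\begin{align}
\left|\int_0^\zeta\omega\left(\zeta'J_0^2-\frac1\pi\right)d\zeta'\right|&\leq\left(\frac14+\frac1\pi\right)\omega\leq0.57\,\omega,\label{W1}\\
\left|\int_0^\zeta\omega\left(Y^2-\zeta'J_0^2\right)d\zeta'\right|&\leq\frac{1+\sqrt2}{\pi}\,h\,\omega\leq0.77\,h\,\omega .\label{W2}
\end{align}
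Now $\omega_0+\omega_1/c\leq2c/(tr^2)$. By Eq.~\eqref{Envelope}, the last term of Eq.~\eqref{Main} has modulus at most $1/(\pi tr)\leq c/(\pi tr^2)$. Altogether
\begin{equation*}
|G_t-G|\leq\frac{c}{tr^2}\,(1.46+1.54\,h),
\end{equation*}
which implies Eq.~\eqref{Local}.

To obtain Eq.~\eqref{Correction} we refine Eq.~\eqref{W1}. The Hankel expansions give, for all $\zeta>0$,
\begin{equation*}
\zeta J_0^2=\frac{1+\sin2\zeta}{\pi}+O(\zeta^{-1}),\qquad
\mathcal J(\zeta)\equiv\int_0^\zeta\left(\zeta'J_0^2-\frac1\pi\right)d\zeta'
=\frac{\zeta^2}{2}(J_0^2+J_1^2)-\frac\zeta\pi=-\frac{\cos2\zeta}{2\pi}+O(\zeta^{-1}).
\end{equation*}
By Eqs.~\eqref{Difference} and~\eqref{W2}, $I_j-K_j=-\omega_j\mathcal J+\int\mathcal J\,d\omega_j+O(h\omega_j)$.

Each weight has the form $\omega_j=\alpha_0+\alpha_1\tau^2$ with nonnegative coefficients. Its derivative $d\omega_j/d\zeta=2\alpha_1\tau D/N$ is nondecreasing and at most $2h\omega_j$. One more integration by parts gives $\int\cos2\zeta'\,d\omega_j=O(h\omega_j)$. Moreover, by Eq.~\eqref{zeta_tau},
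\begin{equation*}
\int\frac{d\omega_j}{\zeta'}\leq\frac{2\alpha_1}{N}\int_0^\tau D\,d\tau'\leq2h\omega_j .
\end{equation*}
Hence $I_j-K_j=\omega_j[\cos2\zeta/(2\pi)+O(h)]$. The last term of Eq.~\eqref{Main} equals $bY^2/(2tr)$, and $Y^2=(1+\sin2\zeta)/\pi+O(h)$. This proves Eq.~\eqref{Correction}, and all the constants are absolute.

\subsection{Uniform error}

Now fix $t$ and $\theta$. Let $\gamma\equiv(ts^2c)^{-1/3}$ and $\mu(v)\equiv r/(sc)$. Equation~\eqref{Uniform} is trivial unless $\gamma<\frac13$, which we assume. Since $\mu(0)>1$, there is a $v_0\in(0,c)$ with $\mu(v_0)=2\gamma$.

On $[0,c]$ one has $|d\mu^2/dv|\leq2t\gamma^3$. So on $[0,v_0+1/t]$ we have $\mu^2\geq4\gamma^2-2\gamma^3\geq\frac{10}{3}\gamma^2$. Using $1-v^2=s^2(1+c^2\mu^2)$, we find on this interval
\begin{equation*}
\frac{2c}{tr^2}=\frac{2\gamma^3}{\mu^2}\leq\frac35\gamma,\qquad
h\leq\frac{\gamma^3}{\mu^3}+\frac{\gamma^3}{\mu}\leq\frac14,\qquad
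\frac ft\leq\frac{2\gamma^3}{\pi\mu}\leq\frac\gamma8 .
\end{equation*}
For each real $v\in[0,v_0]$ there is a cut $m\geq0$ with $|m/t-v|\leq1/t$ and $G_t(v)=G_t(m/t)$. Equation~\eqref{Local} then gives $|G_t(v)-G(v)|\leq\frac34\gamma+\frac18\gamma<\gamma$.

For $v>v_0$, both $G_t(v)$ and $G(v)$ lie between $0$ and $G(v_0)+\gamma$, by monotonicity. From Eq.~\eqref{K_def},
\begin{equation*}
\sin\pi K_0=\frac{r}{c\sqrt{1-v^2}}\leq\mu,\qquad\sin\pi K_1=\frac{r}{\sqrt{1-v^2}}\leq c\mu .
\end{equation*}
Thus $K_0\leq\mu/2$ and $K_1\leq c\mu/2$, so that $G(v_0)\leq2\gamma$. This proves Eq.~\eqref{Uniform}.

\section{Asymptotic expressions}
\label{App_Asymptotic}

Here we prove Eqs.~\eqref{Front} to~\eqref{Wasserstein}. Constants may now depend on $\theta$, uniformly on compact subsets of $(0,\frac\pi2)$. We call a quantity {\it negligible\/} if it is smaller than every power of $1/t$.

\subsection{Fronts}

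We first show that, for a cut $m=ct+\ell z$ with $|z|\leq3\ln t$,
\begin{equation}
R_m=\pm\ell^{-1}\Ai(z)+O(t^{-4/5}).
\label{Airy}
\end{equation}
Estimates of this kind are known~\cite{ST12,KDSU26,CJ26}. We include a short proof because we need uniformity in $\theta$. Inverting Eq.~\eqref{R_def} with $k=\frac\pi2+p$ gives
\begin{equation*}
R_m=\pm\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\cos\Phi(p)}{\sqrt{1-c^2\sin^2p}}\,dp,\qquad
\Phi(p)\equiv mp-t\arcsin(c\sin p)=\ell zp+\frac{\ell^3p^3}{3}+O(t|p|^5).
\end{equation*}
We compare this with $\ell^{-1}\Ai(z)=\frac1{2\pi}\int_{-\infty}^\infty\cos(\ell zp+\ell^3p^3/3)\,dp$. Let $p_0\equiv t^{-3/10}$. Split both integrals with a smooth cutoff that depends on $p/p_0$, equals $1$ for $|p|\leq p_0$, and vanishes for $|p|\geq2p_0$.

The inner parts differ by $O(tp_0^6+p_0^3)=O(t^{-4/5})$. In the outer parts, each phase has first derivative at least a constant times $tp^2$, because $tp_0^2\gg\ell\ln t$. Its $j$th derivative is $O(t|p|^{3-j})$. Each integration by parts therefore gains a factor $O(t^{-1}|p|^{-3})=O(t^{-1/10})$, and the boundary terms at $\pm\pi$ cancel by periodicity. The outer parts are negligible, and Eq.~\eqref{Airy} follows.

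Next we bound $R_m$ beyond the front. Fix $v=m/t>0$, let $\theta\geq\arccos v$, and put $\varrho\equiv\ln\tan\theta$. Equation~\eqref{ODE_R} becomes
\begin{equation*}
\partial_\varrho^2R_m=VR_m,\qquad V\equiv s^2\big[m^2-(t^2-1)c^2\big]=t^2s^2(v^2-c^2)+s^2c^2 .
\end{equation*}
Here $V$ is positive and increasing, and both $R_m$ and $\partial_\varrho R_m$ tend to zero as $\varrho\to\infty$. So $R_m^2$ is convex, and hence nonincreasing. The quantity $(\partial_\varrho R_m)^2-VR_m^2$ has derivative $-R_m^2\,\partial_\varrho V\leq0$ and limit zero, so it is nonnegative. Together these facts give $\partial_\varrho R_m^2\leq-2\sqrt V\,R_m^2$.

Since $|R_m|\leq t$ and $\sqrt V\,d\varrho\geq t\sqrt{v-c}\,|dc|$, we obtain
\begin{equation}
|R_m(\theta)|\leq t\exp\left[-\tfrac23\,t\,(v-c)^{3/2}\right],\qquad
\int_\theta^{\pi/2}R_m^2\tan\theta'\,d\theta'\leq\frac{R_m^2(\theta)}{2sc}\qquad(v\geq c).
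\label{Tail}
\end{equation}
By Eq.~\eqref{Main} and the monotonicity of $G_t$, the tail is negligible for $z\geq\ln t$.

Now take a cut $m=ct+\ell z$ with $|z|\leq\frac32\ln t$, and define $\theta_1>\theta$ by $m=t\cos\theta_1+2\ell\ln t$. By Eq.~\eqref{Tail}, the range $\theta'>\theta_1$ makes a negligible contribution to $I_0$ and $I_1$. The range $[\theta,\theta_1]$ has length $O(t^{-2/3}\ln t)$. On it, with $z'\equiv(m-t\cos\theta')/\ell(\theta')$,
\begin{gather*}
m\tan\theta'+\frac{at}{c}\sin\theta'\cos\theta'=ts\left[1+a+O(t^{-2/3}\ln t)\right],\\
\frac{dz'}{d\theta'}=\frac{ts}{\ell}\left[1+O(t^{-2/3}\ln t)\right],\qquad
R_m^2(\theta')=\ell^{-2}\Ai^2(z')+O(t^{-17/15}).
\end{gather*}
Hence $I_0+aI_1/c=(1+a)\mathcal A(z)/\ell+O(t^{-4/5}\ln t)$. The last term of Eq.~\eqref{Main} is $O(t^{-2/3})$. Passing from cuts to real positions changes $z$ by at most $1/\ell$, which costs another $O(t^{-2/3})$. This proves Eq.~\eqref{Front}.

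\subsection{Kolmogorov distance}

Write $v=c+\ell z/t\geq0$ and fix a large $z_0$. For $z\leq-z_0$ we have $r^2\geq c\ell z_0/t$. Then $h=O(z_0^{-3/2})$ and $f/t=O(t^{-2/3})$. Equation~\eqref{Local}, applied at the nearest cut, gives $\ell\,|G_t-G|\leq O(1/z_0)+o(1)$.

For $z\geq-z_0$, Eqs.~\eqref{Front} and~\eqref{K_def} give, uniformly,
\begin{equation*}
\ell\,(G_t-G)\to(1+a)\left[\mathcal A(z)-\frac1\pi\sqrt{\max(-z,0)}\right].
\end{equation*}
Letting $t\to\infty$ and then $z_0\to\infty$, we find $\ell\sup_{v\geq0}|G_t-G|\to(1+a)\,\mathcal C$. The negative half-line gives $(1-a)\,\mathcal C$, and Eq.~\eqref{Kolmogorov} follows.

\subsection{L\'evy distance}

Let $z_*\equiv(\frac14\ln t)^{2/3}$ and $\lambda_*\equiv\ell z_*/t$. Equation~\eqref{Levy} states that $d_{\rm L}/\lambda_*\to1$. Since $\ln\mathcal A(z)\sim-\frac43z^{3/2}$ for large $z$, for each fixed $\kappa>0$ we have
\begin{equation}
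\ell^{-1}\mathcal A(\kappa z_*)=t^{-(1+\kappa^{3/2})/3+o(1)} .
\label{Threshold}
\end{equation}

For the lower bound we may assume $a\geq0$, by reflection. Take $\lambda=\kappa\lambda_*$ with $\kappa<1$. By Eqs.~\eqref{Front} and~\eqref{Threshold}, $G_t(c+\lambda)>\lambda=G(c)+\lambda$ for large $t$. Hence $d_{\rm L}\geq\kappa\lambda_*$.

For the upper bound we need a version of Eq.~\eqref{Local} that remains useful when $f$ vanishes at the front, as it does for $a=-1$. In Eq.~\eqref{Difference} the combined weight is
\begin{equation*}
\omega_0+\frac ac\,\omega_1=\frac{v+a/c}{N}+\frac{v(1+av/c)}{N}\,\tau^2,
\end{equation*}
where $a/c$ is held fixed during the integration. The first term is $O(1/t)$. At the upper limit, the second term equals $\pi svf(v)/(tr)$. Apply Eqs.~\eqref{W1} and~\eqref{W2} separately to the weights $1$ and $\tau^2$, and bound the last term of Eq.~\eqref{Main} by $1/(\pi tr)$. If $c-v\geq\frac12t^{-2/3}$, then $h=O(1)$ and $1/(tr)=O(t^{-2/3})$. At such cuts, therefore,
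\begin{equation}
|G_t(v)-G(v)|\leq C\,t^{-2/3}\,[1+f(v)] .
\label{Refined}
\end{equation}
On $[-c/2,c)$ the density is comparable to $(1+a+c-v)(c-v)^{-1/2}$. So it changes by at most a constant factor when $c-v$ changes by a factor between $\frac12$ and $\frac32$. In particular, Eq.~\eqref{Refined} extends to all real $v\in[0,c-t^{-2/3}]$.

Fix $0<\sigma<\frac13$ and set $\lambda\equiv(1+\sigma)\lambda_*/(1-3\sigma)$. Note that $\lambda\gg t^{-2/3}$. We check the two inequalities in the definition of $d_{\rm L}$, for large $t$, in three ranges.

(i) Let $0\leq v\leq c-2\sigma\lambda$. Both $G(v-\sigma\lambda)-G(v)$ and $G(v)-G(v+\sigma\lambda)$ exceed a constant times $\sigma\lambda f(v)$. Equation~\eqref{Refined} then gives
\begin{equation*}
G(v+\sigma\lambda)-\lambda\leq G_t(v)\leq G(v-\sigma\lambda)+\lambda,
\end{equation*}
which is stronger than required. For larger $v$ we have $G(v+\lambda)=0$, so only the upper inequality remains to be checked.

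(ii) Let $c-2\sigma\lambda<v\leq c+(1-3\sigma)\lambda$. By (i) and monotonicity,
\begin{equation*}
G_t(v)\leq G_t(c-2\sigma\lambda)\leq G(c-3\sigma\lambda)+\lambda\leq G(v-\lambda)+\lambda .
\end{equation*}

(iii) Let $v>c+(1-3\sigma)\lambda=c+(1+\sigma)\lambda_*$. Equations~\eqref{Front} and~\eqref{Threshold} give $G_t(v)=O(t^{-2/3})$, which is less than $\lambda$.

The same argument applies to the reflected walk, so $d_{\rm L}\leq\lambda$. Letting $\sigma\to0$ and $\kappa\to1$ proves Eq.~\eqref{Levy}.

The result extends to a finite mixture of initial states localized at different sites. A change of the starting site shifts $X_t/t$ by $O(1/t)=o(\lambda_*)$. The inequalities that define $d_{\rm L}$ are preserved by averaging, which gives the upper bound. The probability that any one component places beyond its heavier front gives the lower bound.

\subsection{Wasserstein distance}

We compute the contribution of $v\geq0$, and write $\xi\equiv c-v$. By Eqs.~\eqref{Front} and~\eqref{K_def}, the region $\xi\leq t^{-2/3}$ contributes $O(1/t)$.

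In the remaining region, $G_t$ is constant on an interval of length $2/t$ around each point $m/t$. Replacing $G$ by its value at that point changes the integral by $O(1/t)$ in total, since $G$ is monotone. We can then use Eq.~\eqref{Correction}. Its second term is $O(t^{-1}\xi^{-1/2})$ and its remainder is $O(t^{-2}\xi^{-5/2})$, so each contributes $O(1/t)$. In its first term, $|v+ac|/r^2=(1+a)/(2\xi)+O(1)$. Therefore
\begin{equation}
\int_0^\infty|G_t-G|\,dv=\frac{1+a}{4\pi t}\sum_m\frac2t\,\frac{|\cos2\zeta|}{\xi}+O(1/t),
\label{W_sum}
\end{equation}
where the sum runs over the cuts $m\geq0$ with $\xi\geq t^{-2/3}$.

The ranges $\xi<t^{-2/3}\ln t$ and $\xi>1/\ln t$ contribute $O(\ln\ln t)$ to the sum. Between them, Eqs.~\eqref{K_def} and~\eqref{zeta_h} give
\begin{equation*}
2\zeta=\pi(t-m)-\chi,\qquad\chi\equiv2\pi t\,(K_1-vK_0),
\end{equation*}
so that $|\cos2\zeta|=|\cos\chi|$. Since $\partial_vK_1=v\,\partial_vK_0$, we have $d\chi/d\xi=2\pi tK_0$. As $\xi\to0$, $K_0$ is asymptotic to a positive multiple of $\xi^{1/2}$.

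Divide this range into blocks on which $\chi$ increases by $\pi$. The length of a block is of order $t^{-1}\xi^{-1/2}$. Uniformly in the range, this is much smaller than $\xi$ and much larger than $1/t$. Thus $\xi$ and $d\chi/d\xi$ are constant on each block up to factors $1+o(1)$, and the number of cuts in each block tends to infinity. The mean of $|\cos\chi|$ over those cuts is a Riemann sum, equal to $2/\pi+o(1)$. The incomplete blocks at the two ends contribute $o(1)$.

The sum in Eq.~\eqref{W_sum} is therefore
\begin{equation*}
\left[\frac2\pi+o(1)\right]\int_{t^{-2/3}\ln t}^{1/\ln t}\frac{d\xi}{\xi}+O(\ln\ln t)=\left[\frac{4}{3\pi}+o(1)\right]\ln t .
\end{equation*}
The positive half-line contributes $[1+a+o(1)]\ln t/(3\pi^2t)$ to $d_{\rm W}$. The negative half-line contributes the same expression with $-a$ in place of $a$. Their sum gives Eq.~\eqref{Wasserstein}.

\end{document}
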